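\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\set}[2]{\left\{#1\,\middle|\,#2\right\}}

\begin{document}

\title[A short proof of UDTFS for NIP formulas]{A short proof of uniform definability of types over finite sets for NIP formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Eshel and Kaplan that a formula has uniform definability of types over finite sets (UDTFS) exactly when it is NIP. The proof needs no isolated types, and the only substantial combinatorial result it quotes is the Sauer--Shelah lemma.
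\end{abstract}

\maketitle

\section{Introduction}

Fix a theory $T$ and a formula $\varphi(x,y)$. \emph{Uniform definability of types over finite sets} (\emph{UDTFS}) asks for one formula $\psi(y,z)$ whose instances over $A$ define all the $\varphi$-types over $A$, whenever $A$ is a finite set with at least two elements (Definition \ref{def:udtfs}). Such a $\psi$ makes the number of $\varphi$-types polynomial in $|A|$, and so forces $\varphi$ to be NIP. Laskowski conjectured the converse.

The conjecture was established for weakly o-minimal theories in \cite{JL}, for dp-minimal theories in \cite{Gui}, and for NIP theories in \cite{CS}. Eshel and Kaplan \cite{EK} proved it in full, and Bays, Kaplan and Simon \cite{BKS} later strengthened the conclusion to uniform honest definitions. The purpose of this note is to give a simpler proof.

\begin{mainthm}[\cite{EK}]
Let $T$ be any theory. A formula $\varphi(x,y)$ is NIP in $T$ if and only if it has UDTFS in $T$.
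\end{mainthm}

Theorem \ref{thm:main} below also recovers the existential and universal forms of the definitions obtained in \cite{EK}.

The proofs in \cite{EK} and \cite{BKS} express a type $p\in S_\varphi(A)$ as a majority vote of boundedly isolated (or compressible) types. These types come from the bound on the recursive teaching dimension in \cite{CCT}, which is proved by induction on the VC-dimension with an exchange argument at each step. In \cite{EK} the voters are selected by the method of Moran and Yehudayoff \cite{MY}, which applies the VC-theorem, then the minimax theorem, and then the VC-theorem again. We keep the majority vote but use none of these three theorems. There are two steps.

The first is to notice that the voters need not be types. Given $B\subseteq A$, take a maximal $S\subseteq A$ shattered by the realizations of $p|_B$. Let a parameter $y$ receive a positive vote if those realizations which satisfy $\varphi(x,y)$ still shatter $S$. This condition is first-order over $B\cup S$. Maximality alone shows that its errors lie in a set which misses $B$ and belongs to a class of bounded VC-dimension (Claim \ref{claim:voter}). This observation replaces the teaching dimension theorem.

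The second step selects the voters. It is a single application of a statement about skew-symmetric matrices (Corollary \ref{cor:skew}), which we prove directly.

\begin{rem}
Reading a label off a maximal shattered set goes back to the compression scheme of Floyd and Warmuth for maximum classes \cite{FW}. The work closest to our first step is Chernikov's construction of proper compression schemes \cite{Che}, from which we take the idea of voting by a shattering test and controlling the errors through witnesses to the shattering. Lemmas 3.4, 3.6 and 3.9 there could be adapted to prove UDTFS, using the minimax theorem, the VC-theorem on both sides, and a descent on the VC-dimension. The descent is needed there because all the voters refer to the same subclass. Here each voter has its own subclass, and no descent takes place.

In the second step, the existence of small near-optimal strategies in games of bounded VC-dimension was observed in \cite{MY}. Our proof combines multiplicative weights \cite{FS} with repeated halving, a standard way of building $\epsilon$-approximations (see \cite{MWW}). The skew-symmetric matrix in Claim \ref{claim:vote} is von Neumann's symmetrization of a game (see \cite{GKT}).
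\end{rem}

Section \ref{sec:proof} gives the definitions and the whole proof, and Section \ref{sec:questions} raises two questions.

\section{Proof of the main theorem}\label{sec:proof}

Throughout, $T$ is a theory, not necessarily complete. We write $M^x$ for the set of tuples from $M$ matching the variables $x$, and we put $\varphi^1=\varphi$ and $\varphi^0=\neg\varphi$. For $A\subseteq M^y$, the set of complete $\varphi$-types over $A$ is denoted by $S_\varphi(A)$. A \emph{$\varphi$-condition} over $A$ is a finite, possibly empty, conjunction of formulas $\varphi(x,a)^\varepsilon$ with $a\in A$ and $\varepsilon<2$. We identify a $\varphi$-type over a finite set with the corresponding $\varphi$-condition.

\begin{defn}\label{def:udtfs}
(UDTFS) A formula $\theta(y)$ with parameters \emph{defines} $p\in S_\varphi(A)$ if $\theta(A)=\set{a\in A}{\varphi(x,a)\in p}$. The formula $\varphi$ has \emph{UDTFS in $T$} if there is a formula $\psi(y,z)$, where $z$ consists of $k$ copies of $y$ for some $k$, with the following property. Whenever $M\vDash T$ and $A\subseteq M^y$ is finite with $|A|\geq2$, each $p\in S_\varphi(A)$ is defined by $\psi(y,\bar a)$ for some $\bar a\in A^k$.
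\end{defn}

\begin{defn}
(NIP) A family $\mathcal F$ of subsets of $X$ \emph{shatters} $S\subseteq X$ if every subset of $S$ has the form $F\cap S$ with $F\in\mathcal F$. Its \emph{VC-dimension} is the supremum of the sizes of the finite sets it shatters. The formula $\varphi$ is \emph{NIP in $T$} if $\set{\varphi(M,a)}{a\in M^y}$ has finite VC-dimension for each $M\vDash T$.
\end{defn}

\begin{fact}\label{fact:sauer}
\cite[Lemma 6.4]{Sim} (Sauer--Shelah) If $\mathcal F$ has VC-dimension at most $d$ and $|S|\leq m$, then $\left|\set{F\cap S}{F\in\mathcal F}\right|\leq\sum_{i\leq d}\binom mi\leq(m+1)^d$.
\end{fact}

\begin{fact}\label{fact:dual}
\cite[Lemma 6.3]{Sim} If one of the families $\set{\varphi(M,a)}{a\in M^y}$ and $\set{\varphi(b,M)}{b\in M^x}$ has VC-dimension at most $d$, then the other has VC-dimension less than $2^{d+1}$.
\end{fact}

All matrices below are finite and nonempty. A list of rows, with repetitions allowed, is \emph{$\beta$-light} if its average is at most $\beta$ in every column.

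\begin{lem}\label{lem:weights}
Let $Q$ be a matrix with entries in $[-1,1]$ and at most $n$ distinct columns. Suppose that for every probability measure $\mu$ on the columns, some row has $\mu$-mean at most $\beta$. Then for every $t\geq4$ there is a $\bigl(\beta+(1+\ln n)/\sqrt t\,\bigr)$-light list of $t$ rows.
\end{lem}

\begin{proof}
Delete repeated columns, give each remaining column weight $1$, and put $\lambda=1/\sqrt t\leq1/2$. Do the following $t$ times: choose a row $r$ whose weighted mean is at most $\beta$, and multiply the weight of each column $j$ by $1+\lambda r(j)$. Each step multiplies the total weight by at most $1+\lambda\beta\leq e^{\lambda\beta}$.

Since $1+u\geq e^{u-u^2}$ for $|u|\leq1/2$, a column in which the chosen rows sum to $\sigma$ ends with weight at least $e^{\lambda\sigma-t\lambda^2}=e^{\lambda\sigma-1}$. Hence $\lambda\sigma-1\leq\ln n+\lambda\beta t$. Now divide by $\lambda t=\sqrt t$.
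\end{proof}

\begin{cor}\label{cor:skew}
For each $D\geq1$ there is $J=J(D)$ with the following property. Let $Q$ be a skew-symmetric matrix with entries in $\{-1,0,1\}$ in which, for every $m\geq1$, any $m$ rows form a matrix with at most $(m+1)^D$ distinct columns. Then some list of $J$ rows has average less than $1/2$ in every column.
\end{cor}

\begin{proof}
Put $\delta_i=\bigl(1+D\ln(2^{i+1}+1)\bigr)/2^{i/2}$. Choose $k\geq2$ with $\sum_{i\geq k}\delta_i<1/2$, and let $J=2^k$.

Given $Q$, take $l\geq k$ such that $Q$ has at most $2^l$ columns. For each probability vector $\mu$ we have $\mu^{\mathsf T}Q\mu=0$, so some row has $\mu$-mean at most $0$. Thus Lemma \ref{lem:weights} gives a $\delta_l$-light list of $2^l$ rows.

Suppose that $i\geq k$ and that a list of $2^{i+1}$ rows is $\beta$-light. The matrix formed by this list has at most $(2^{i+1}+1)^D$ distinct columns, and by averaging over its rows it satisfies the hypothesis of Lemma \ref{lem:weights} with this $\beta$. So there is a $(\beta+\delta_i)$-light list of $2^i$ rows. Halving in this way from $2^l$ down to $2^k$, we reach a $(\delta_k+\dots+\delta_l)$-light list of $J$ rows.
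\end{proof}

We can now state the theorem in its detailed form (compare \cite[Theorem 14]{EK}).

\begin{thm}\label{thm:main}
For a theory $T$ and a formula $\varphi(x,y)$, the conditions below are equivalent.
\begin{enumerate}
\item $\varphi$ is NIP in $T$.
\item There is $K<\omega$ such that for all $M\vDash T$, all finite nonempty $A\subseteq M^y$ and all $p\in S_\varphi(A)$, there is $\bar a\in A^K$ for which $p$ is defined by a finite disjunction of formulas
\[
\exists x_0\dots x_{m-1}\Bigl(\bigwedge_{t<m}q_t(x_t)\wedge\bigwedge_{t<m}\varphi(x_t,y)\Bigr),
\]
where $m\leq K$ and the $q_t$ are $\varphi$-conditions over the entries of $\bar a$.
\item The same as (2), with disjuncts of the form
\[
\forall x_0\dots x_{m-1}\Bigl(\bigwedge_{t<m}q_t(x_t)\to\bigwedge_{t<m}\varphi(x_t,y)\Bigr).
\]
\item $\varphi$ has UDTFS in $T$.
\end{enumerate}
\end{thm}

Assume (1). By compactness and Fact \ref{fact:dual}, there is $d\geq1$ which bounds the VC-dimensions of both families in Fact \ref{fact:dual}, in all models of $T$. For the next two claims, fix $M\vDash T$, a finite nonempty $A\subseteq M^y$, a type $p\in S_\varphi(A)$ and a realization $c\in M^x$ of $p$.

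For each $B\subseteq A$, choose $S_B\subseteq A$ maximal under inclusion such that the $\varphi$-condition
\[
q_{B,\eta}(x)\;=\;p|_B(x)\wedge\bigwedge_{a\in S_B}\varphi(x,a)^{\eta(a)}
\]
is realized in $M$ for every $\eta:S_B\to2$. The empty set has this property, so $S_B$ exists, and $|S_B|\leq d$. Let $W_B$ consist of one realization of each $q_{B,\eta}$, chosen so that $c\in W_B$. Thus $|W_B|\leq2^d$. Put
\[
E_B=\set{a\in A}{\text{the truth value of }\varphi(b,a)\text{ is not the same for all }b\in W_B}.
\]
All members of $W_B$ realize $p|_B$, so $E_B\cap B=\emptyset$. Finally, consider the following formulas over $B\cup S_B$:
\[
\theta^\exists_B(y)=\bigwedge_\eta\exists x\,\bigl(q_{B,\eta}(x)\wedge\varphi(x,y)\bigr),\qquad
\theta^\forall_B(y)=\bigvee_\eta\forall x\,\bigl(q_{B,\eta}(x)\to\varphi(x,y)\bigr).
\]

\begin{claim}\label{claim:voter}
For $a\in A\setminus E_B$, both $\theta^\exists_B(a)$ and $\theta^\forall_B(a)$ have the same truth value as $\varphi(c,a)$.
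\end{claim}

\begin{proof}
For every $a\in A$ we have, in $M$,
\[
\bigwedge_{b\in W_B}\varphi(b,a)\ \Longrightarrow\ \theta^\exists_B(a)\ \Longrightarrow\ \theta^\forall_B(a)\ \Longrightarrow\ \bigvee_{b\in W_B}\varphi(b,a).
\]
The outer implications are immediate. If the middle one failed, every $q_{B,\eta}$ would be consistent both with $\varphi(x,a)$ and with $\neg\varphi(x,a)$. Then $a\notin S_B$, and $S_B\cup\{a\}$ would contradict the maximality of $S_B$. When $a\notin E_B$, both ends of the chain are equivalent to $\varphi(c,a)$.
\end{proof}

Let $D=d\,2^{d+1}$, and let $J=J(D)$ be given by Corollary \ref{cor:skew}.

\begin{claim}\label{claim:vote}
There are $B_0,\dots,B_{J-1}\subseteq A$, each of size at most $J$, such that every $a\in A$ lies in $E_{B_i}$ for fewer than $J/2$ indices $i$.
\end{claim}

\begin{proof}
Index the rows and the columns of a matrix $Q$ by the pairs $(B,a)$ with $B\subseteq A$, $|B|\leq J$ and $a\in A$, and set
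\[
Q\bigl((B,a),(B',a')\bigr)=\mathbf 1_{E_B}(a')-\mathbf 1_{E_{B'}}(a).
\]
This matrix is skew-symmetric. Given $m$ rows $(B_i,a_i)$, $i<m$, the entries of a column $(B',a')$ in these rows are determined by two pieces of data, which we count by Fact \ref{fact:sauer}:
\begin{itemize}
\item the set of $b\in\bigcup_{i<m}W_{B_i}$ satisfying $\varphi(b,a')$, for which there are at most $(2^dm+1)^d\leq(m+1)^{d2^d}$ possibilities;
\item the $\varphi$-types over $\set{a_i}{i<m}$ of the at most $2^d$ members of $W_{B'}$, for which there are at most $(m+1)^{d2^d}$ possibilities.
\end{itemize}
So Corollary \ref{cor:skew} applies, and gives rows $(B_i,a_i)$, $i<J$, whose average is less than $1/2$ in every column.

Let $B'=\set{a_i}{i<J}$. For each $a\in A$, the pair $(B',a)$ indexes a column. Since $E_{B'}\cap B'=\emptyset$, its entry in the row $(B_i,a_i)$ is just $\mathbf 1_{E_{B_i}}(a)$. The claim follows.
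\end{proof}

\begin{proof}[Proof of (1) implies (2), (3)]
By the two claims, at each $a\in A$ more than half of the formulas $\theta^\exists_{B_i}$ agree with $\varphi(c,y)$, and likewise for the $\theta^\forall_{B_i}$. Hence $p$ is defined by each of
\[
\bigvee_{I\subseteq J,\ |I|>J/2}\ \bigwedge_{i\in I}\theta^\exists_{B_i}(y)
\qquad\text{and}\qquad
\bigvee_{I\subseteq J,\ |I|>J/2}\ \bigwedge_{i\in I}\theta^\forall_{B_i}(y).
\]
These formulas use at most $J(J+d)$ parameters, all from $A$.

In the first formula, pulling out the quantifiers in each disjunct gives the form in (2), with $m\leq J2^d$. In the second, distributing gives a disjunction of formulas $\bigwedge_{i\in I}\forall x\,(q_{B_i,\eta_i}(x)\to\varphi(x,y))$. Every $q_{B_i,\eta_i}$ is realized in $M$, so each of these is equivalent in $M$ to a formula as in (3), with $m=|I|$. Thus $K=J(J+2^d)$ works in both cases.
\end{proof}

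\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (2) or (3), and replace $\bar a$ by variables $z=(z_0,\dots,z_{K-1})$. Up to logical equivalence, only finitely many formulas $\psi_0(y,z),\dots,\psi_{r-1}(y,z)$ have the required shape. As in \cite[Lemma 2.5]{Gui}, combine them into
\[
\psi(y;z,u,u_0,\dots,u_{r-1})=\bigvee_{i<r}\bigl(u_i=u\wedge\psi_i(y,z)\bigr),
\]
where $u$ and the $u_i$ are copies of $y$. If $|A|\geq2$, these extra variables can be given values in $A$ which select any one $\psi_i$. This proves (4).

Assume (4), with $k$ as in Definition \ref{def:udtfs}. If $\set{\varphi(b,M)}{b\in M^x}$ shatters a set $A$ of size $n\geq2$, then $2^n=|S_\varphi(A)|\leq n^k$. This bounds $n$, and (1) follows from Fact \ref{fact:dual}.
\end{proof}

\begin{rem}\label{rem:bound}
The constant $K$ depends only on $d$, and the proof gives $K=2^{O(d)}$. This is the price of the simplification: the argument of \cite{EK}, with the quadratic teaching bound of \cite{HWLW}, gives a number of parameters polynomial in $d$. (Recall that $d$ bounds both VC-dimensions.)
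\end{rem}

\section{Open questions}\label{sec:questions}

\subsection{The number of parameters}

Cai et al.\ \cite{Cai} construct compression schemes whose size is nearly quadratic in the VC-dimension, with no dependence on the dual dimension. Their reconstruction refers to a linear order on the class, so it does not directly give a first-order definition.

\begin{question}
Can the number of parameters needed to define $\varphi$-types over finite sets be bounded by a polynomial in the VC-dimension of $\set{\varphi(b,M)}{b\in M^x}$ alone?
\end{question}

\subsection{Honest definitions}

Claim \ref{claim:voter} remains true for infinite $A$ and finite $B$, with the same proof, but Corollary \ref{cor:skew} depends on finiteness.

\begin{question}
Can maximal shattered sets replace compressible types in the proof of uniform honest definitions for NIP formulas in \cite{BKS}?
\end{question}

\end{document}
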